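# Adequacy of Approximate Relational Separation Logic by Following One Branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approxis is a higher-order separation logic in which error credits pay for approximate couplings of probabilistic programs. Its central result, the adequacy theorem, turns a derivation in the logic into an approximate coupling of two output distributions. The existing proof assembles this coupling from couplings for all branches of the execution.

We give a proof that constructs no intermediate coupling. If the conclusion fails, one numerical inequality witnesses the failure. An averaging argument shows that every coupling step has a successor at which the failure persists, and following these successors contradicts the consistency of the Iris base logic. The argument needs no composition or limit theorem for couplings, and it never moves a quantifier through a modality. It applies to the unchanged Approxis model, including higher-order ghost state, invariants, presampling tapes, and non-terminating programs.

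## 1 Introduction

Security and correctness statements about randomized programs often say that two programs behave alike except with small probability. Haselwarter et al. [1] introduced Approxis to prove such statements for programs with higher-order functions and higher-order state. The logic is defined in Iris [2], and it combines the asynchronous couplings of Clutch [3] with the error credits of Eris [4].

Every application of Approxis passes through its *adequacy theorem* [1, Theorems 4.1 and 7.3]: a refinement derived from $\varepsilon$ error credits yields an $\varepsilon$-approximate coupling of the two executions. The original proof develops two expectation-preserving composition lemmas for couplings, lifts them to the two coupling connectives of the model, builds couplings for bounded executions by induction, and passes to the limit.

In this paper we prove the same theorem by following a single branch of the execution. All reasoning about coupling steps is confined to one inequality, proved outside Iris. What remains inside Iris is an argument along one trace, as for a non-probabilistic logic.

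**Contributions.** We provide:

- A complete proof of adequacy, and of its error-limiting corollary, for the original model. From [1] we take only definitions. From Iris we take its basic rules and its consistency theorem, none of which concerns programs or probability.
- Two short illustrations of how little the proof assumes: it also covers arbitrarily small free error credits, and later credits.

The proof is not mechanized. Validating the individual program-logic rules against the model is a separate task from adequacy, and it is unaffected because we do not change the model.

**Outline.** §2 explains the idea, §3 fixes notation, and §4 states the theorem. §5 recalls the model and gives the proof, which is in §5.2. Earlier work is discussed in §6.

## 2 Key Ideas

An approximate coupling is a family of inequalities $\mathbb E[X]\le \mathbb E[Y]+\varepsilon$, one for each admissible pair of test functions $X,Y$. Using the whole family as an induction hypothesis has two costs.

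First, one must prove that such families compose, with errors that may depend on the outcome on either side. Second, composition needs the induction hypothesis for all successors $q$ at once, whereas the logic supplies it for each $q$ under a separate stack $\mathcal M$ of update and later modalities. One therefore needs an exchange law

$$\forall q.\ \mathcal M\,\psi(q)\ \vdash\ \mathcal M\,\forall q.\ \psi(q). \tag{$*$}$$

This law is false for general assertions, since different branches may update the same resource in incompatible ways. It needs a separate justification for the assertions at hand.

Both costs disappear if we fix one inequality and suppose that it fails.

**Example.** Suppose the left program samples uniformly from $\{0,1,2\}$ and the right program from $\{0,1\}$. A derivation holding $\frac13+\eta$ credits may spend $\frac13$ to assume that the samples agree. Let $x_i,y_i\in[0,1]$ be the expected final test values of the two programs after sampling $i$. If the claimed bound fails, then

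$$\tfrac13(x_0+x_1+x_2)>\tfrac12(y_0+y_1)+\tfrac13+\eta .$$

Since $x_2\le1$, this forces $x_i>y_i+\eta$ for $i=0$ or $i=1$. So the bound still fails, with the remaining budget $\eta$, in one of the two cases that the derivation has to handle. We continue with that case and discard the other.

We call such a failure a *gap*. A gap is already visible after finitely many steps of the left program, and it survives every coupling step. It therefore leads to a point where the left program has returned a value, and there the postcondition rules it out.

## 3 Preliminaries

The meta-logic is classical.

### 3.1 Probability Theory

A *distribution* on a countable set $A$ is a function $\mu:A\to[0,1]$ of total mass at most $1$. We write $\mathsf{ret}(a)$ for the point mass at $a$, and put

$$(\mu\gg\!\!=\kappa)(b)=\sum_a\mu(a)\,\kappa(a)(b),\qquad \mathbb E_\mu[f]=\sum_a\mu(a)f(a).$$

All functions we integrate are bounded. Exchanging sums shows that bind is associative and that

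$$\mathbb E_{\mu\gg\!=\kappa}[f]=\mathbb E_\mu\big[\lambda a.\ \mathbb E_{\kappa(a)}[f]\big]. \tag{1}$$

**Definition 3.1 (Approximate coupling [1, 5]).** Let $\mu,\nu$ be distributions on $A,A'$ and let $R\subseteq A\times A'$. A *test pair* for $R$ consists of functions $X:A\to[0,1]$ and $Y:A'\to[0,1]$ with $X(a)\le Y(b)$ whenever $(a,b)\in R$. We write $\mu\lesssim_\delta\nu:R$ if $\mathbb E_\mu[X]\le\mathbb E_\nu[Y]+\delta$ for every test pair.

### 3.2 Operational Semantics

Of the language in [1] we use only the following. There are countable sets of expressions and states, and a subset $\mathit{Val}$ of the expressions. Each configuration $\rho=(e,\sigma)$ has a distribution $\mathsf{step}(\rho)$ on configurations. Heaps and presampling tapes are part of the state. A configuration is *reducible* if its expression is not a value and its step distribution is nonzero.

For a value $v$, let $\mathsf{exec}_n(v,\sigma)=\mathsf{ret}(v)$ and $\mathsf{pexec}_n(v,\sigma)=\mathsf{ret}(v,\sigma)$. For all other configurations, let

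$$
\begin{aligned}
\mathsf{exec}_0(\rho)&=0, & \mathsf{exec}_{n+1}(\rho)&=\mathsf{step}(\rho)\gg\!\!=\mathsf{exec}_n,\\
\mathsf{pexec}_0(\rho)&=\mathsf{ret}(\rho), & \mathsf{pexec}_{n+1}(\rho)&=\mathsf{step}(\rho)\gg\!\!=\mathsf{pexec}_n .
\end{aligned}
$$

The distributions $\mathsf{exec}_n(\rho)$ increase pointwise with $n$. Their limit is $\mathsf{exec}(\rho)$.

**Definition 3.2.** A distribution $\mu$ on states is *erasable at* $\sigma$ if, for all $e$ and $n$,

$$\mu\gg\!\!=\lambda\tau.\,\mathsf{exec}_n(e,\tau)\ =\ \mathsf{exec}_n(e,\sigma).$$

An *advance* of $\rho'=(e',\sigma')$ is a distribution $\nu=\mu'\gg\!\!=\lambda\tau.\,\mathsf{pexec}_k(e',\tau)$, where $k\in\mathbb N$ and $\mu'$ is erasable at $\sigma'$.

**Lemma 3.3.** If $\nu$ is an advance of $\rho'$, then $\nu\gg\!\!=\mathsf{exec}=\mathsf{exec}(\rho')$.

*Proof.* We have $\mathsf{pexec}_k(\rho)\gg\!\!=\mathsf{exec}_j=\mathsf{exec}_{k+j}(\rho)$ by induction on $k$: this is immediate for $k=0$ and for values, and otherwise it is associativity. Erasability then gives $\nu\gg\!\!=\mathsf{exec}_j=\mathsf{exec}_{k+j}(\rho')$. Let $j\to\infty$ and use monotone convergence. ∎

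### 3.3 The Iris Base Logic

We embed meta-level propositions into Iris without special notation. We write $\triangleright$ for the later modality and ${\Rrightarrow}_{M,M'}$ for the update modality that changes the invariant mask from $M$ to $M'$. A bare ${\Rrightarrow}$ means ${\Rrightarrow}_{\emptyset,\emptyset}$. These modalities are monotone, and they satisfy [2]

$${\Rrightarrow}_{M,M'}\,{\Rrightarrow}_{M',M''}P\ \vdash\ {\Rrightarrow}_{M,M''}P,\qquad\quad P\ \vdash\ {\Rrightarrow}_{\top,\emptyset}\,{\Rrightarrow}_{\emptyset,\top}P. \tag{2}$$

The least fixed point $I$ of a monotone operator $H$ on predicates has the usual induction rule: if $H(Z)(p)\vdash Z(p)$ for all $p$, then $I(p)\vdash Z(p)$ for all $p$.

We express "a contradiction after $n$ steps" by

$$F_0={\Rrightarrow}\,\mathsf{False},\qquad F_{n+1}={\Rrightarrow}\triangleright F_n .$$

By (2), we have ${\Rrightarrow}F_n\vdash F_n$.

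**Fact 3.4 (Consistency of Iris).** For no $n$ does $\vdash{\Rrightarrow}_{\top,\emptyset}F_n$ hold for all choices of ghost names.

Here is the reduction to the form published in [2], which says that $(\mathsf{bupd}\,\triangleright)^k\,\mathsf{False}$ is unprovable for every $k$, where $\mathsf{bupd}$ is the basic update modality. By definition, ${\Rrightarrow}_{M,M'}P$ is $\Omega_M\mathrel{-\!\!*}\mathsf{bupd}\diamond(\Omega_{M'}*P)$. Here $\Omega_M$ is world satisfaction together with the tokens for $M$, and $\diamond Q\vdash\triangleright Q$. Carrying $\Omega$ through each of the $2n+2$ modalities gives

$$\Omega_\top*{\Rrightarrow}_{\top,\emptyset}F_n\ \vdash\ (\mathsf{bupd}\,\triangleright)^{2n+2}\,\mathsf{False}.$$

Since a basic update allocates $\Omega_\top$ at some ghost names, the fact follows.

## 4 The Approximate Relational Logic

Approxis has a weakest precondition $\mathsf{wp}\ e\ \{\Phi\}$ for the left program, a resource $\mathsf{spec}(e')$ recording the right program, and error credits, which we write $\mathsf{err}(\varepsilon)$. Their definitions are in §5.1. The refinement connective quantifies over evaluation contexts $K$:

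$$\mathsf{rwp}\ e\precsim e'\ \{\varphi\}\ =\ \forall K.\ \mathsf{spec}(K[e'])\mathrel{-\!\!*}\mathsf{wp}\ e\ \{v.\ \exists v'.\ \mathsf{spec}(K[v'])*\varphi(v,v')\}.$$

As usual in Iris, an entailment of the program logic is understood to hold for every choice of ghost names. Its derivation may use arbitrary further ghost state and invariants.

**Theorem 4.1 (Adequacy; [1, Theorem 7.3]).** Let $\varphi\subseteq\mathit{Val}\times\mathit{Val}$ and $\varepsilon\in[0,1]$. Suppose that

$$\mathsf{spec}(e')*\mathsf{err}(\varepsilon)\ \vdash\ \mathsf{wp}\ e\ \{v.\ \exists v'.\ \mathsf{spec}(v')*\varphi(v,v')\}.$$

Then $\mathsf{exec}(e,\sigma)\lesssim_\varepsilon\mathsf{exec}(e',\sigma'):\varphi$ for all states $\sigma,\sigma'$.

We prove this in §5.2. The two forms used in applications follow at once.

**Corollary 4.2 ([1, Theorem 4.1 and Corollary 4.2]).** The same conclusion holds if $\mathsf{err}(\varepsilon')\vdash\mathsf{rwp}\ e\precsim e'\ \{\varphi\}$ holds for $\varepsilon'=\varepsilon$, or if it holds for all $\varepsilon'\in(\varepsilon,1]$.

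*Proof.* Taking $K$ to be empty gives the hypothesis of Theorem 4.1 at $\varepsilon'$, which settles the first case. The second case is trivial for $\varepsilon=1$. For $\varepsilon<1$, fix a test pair and let $\varepsilon'$ decrease to $\varepsilon$ in its inequality. ∎

## 5 Semantic Model and Soundness

### 5.1 Model

This subsection restates the definitions of [1, §7.1] with their arguments grouped into tuples. A *position* is a triple $p=(\rho,\rho',\varepsilon)$ consisting of a left configuration $\rho=(e,\sigma)$, a right configuration $\rho'=(e',\sigma')$, and a budget $\varepsilon\in[0,1]$. We write $e_p$ for its left expression.

**State Interpretation.** The assertion $S(p)$ owns the authoritative ghost elements for the heaps and tapes of $\sigma$ and $\sigma'$, for $e'$, and for $\varepsilon$. It does not depend on $e_p$. The expression $e'$ lives in an exclusive resource algebra. The budget lives in the non-negative reals under addition, where the elements below $1$ are valid. The assertions $\mathsf{spec}$ and $\mathsf{err}$ own the corresponding fragments. Writing $\gamma$ for the ghost names on which these assertions depend, we have

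$$\vdash\ {\Rrightarrow}_{\top,\top}\ \exists\gamma.\ S(p)*\mathsf{spec}(e')*\mathsf{err}(\varepsilon)\qquad\text{if }\varepsilon<1, \tag{3}$$

$$S(p)*\mathsf{spec}(e'')\ \vdash\ e'=e''. \tag{4}$$

Indeed, (3) is ghost allocation, since $\bullet a\cdot\circ a$ is valid whenever $a$ is. For (4), the element $\bullet\,\mathsf{ex}(e')\cdot\circ\,\mathsf{ex}(e'')$ is valid only if $e'=e''$.

**Coupling Preconditions.** The side conditions of the model describe three kinds of *move* $p\to_i T$ from a position to a set of positions. The index $i$ counts steps of the left program. Below, $\nu$ is any advance of $\rho'$, and $\mathcal E$ is any function from configurations to $[0,1]$.

- *Trivial move.* If $\varepsilon\ge1$, then $p\to_0\emptyset$.
- *Specification move.* If $\mu$ is erasable at $\sigma$, $\ \mu\lesssim_\delta\nu:R$, and $\delta+\mathbb E_\nu[\mathcal E]\le\varepsilon$, then
$$p\to_0\{\,((e,a),\,b,\,\mathcal E(b))\mid(a,b)\in R\,\}.$$
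- *Program move.* If $\rho$ is reducible, $\mu=\mathsf{step}(\rho)$, $\ \mu\lesssim_\delta\nu:R$, and $\delta+\mathbb E_\mu[\mathcal E]\le\varepsilon$, then
$$p\to_1\{\,(a,\,b,\,\mathcal E(a))\mid(a,b)\in R\,\}.$$

For an Iris predicate $\Psi$ on positions, the two coupling preconditions are as follows. The first is a least fixed point.

$$
\begin{aligned}
\mathsf{scpl}(p,\Psi)&\ =\ \Psi(p)\ \lor\ \exists T.\ (p\to_0T)\land\forall q\in T.\ {\Rrightarrow}\,\mathsf{scpl}(q,\Psi),\\
\mathsf{pcpl}(p,\Psi)&\ =\ \exists T.\ (p\to_1T)\land\forall q\in T.\ {\Rrightarrow}\,\Psi(q).
\end{aligned}
$$

In the terminology of [1], the disjunct $\Psi(p)$ is the rule SPEC-COUPL-RET, the trivial move is SPEC-COUPL-ERR-1, and the specification move is SPEC-COUPL-EXP. The program move is the single rule defining $\mathsf{pcpl}$. Our $\mathsf{scpl}$ also carries the left expression, which its moves never change.

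**Weakest Precondition.** At the full mask, $\mathsf{wp}$ is the guarded fixed point of

$$\mathsf{wp}\ e\ \{\Phi\}\ =\ \forall p\text{ with }e_p=e.\ \ S(p)\mathrel{-\!\!*}{\Rrightarrow}_{\top,\emptyset}\,\mathsf{scpl}(p,B), \tag{5}$$

where $B$ and $W$ abbreviate

$$
B(p)=\begin{cases}{\Rrightarrow}_{\emptyset,\top}\big(S(p)*\Phi(e_p)\big)&\text{if }e_p\in\mathit{Val},\\[2pt]
\mathsf{pcpl}\big(p,\ \lambda q.\ \triangleright\mathsf{scpl}(q,W)\big)&\text{otherwise,}\end{cases}
$$

$$W(p)={\Rrightarrow}_{\emptyset,\top}\big(S(p)*\mathsf{wp}\ e_p\ \{\Phi\}\big).$$

### 5.2 Soundness

Let $\Phi(v)=\exists v'.\ \mathsf{spec}(v')*\varphi(v,v')$, and fix a test pair $X,Y$ for $\varphi$. Define

$$L_n(\rho)=\mathbb E_{\mathsf{exec}_n(\rho)}[X],\qquad U(\rho')=\mathbb E_{\mathsf{exec}(\rho')}[Y],$$

$$G_n=\{(\rho,\rho',\varepsilon)\mid L_n(\rho)>U(\rho')+\varepsilon\}.$$

Thus $G_n$ is the set of positions with a gap visible within $n$ steps. Both $L_n$ and $U$ take values in $[0,1]$, so every position in $G_n$ has budget less than $1$.

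**Lemma 5.1 (Gaps survive moves).** If $p\in G_{n+i}$ and $p\to_iT$, then $T$ contains a position in $G_n$.

*Proof.* The move is not trivial, since $\varepsilon<1$. Using the data of the move, put

$$
\begin{aligned}
f&=L_n(e,-), & g&=U+\mathcal E &&\text{for a specification move,}\\
f&=L_n-\mathcal E, & g&=U &&\text{for a program move.}
\end{aligned}
$$

In both cases $f\le1$ and $g\ge0$. The position that $(a,b)\in R$ contributes to $T$ lies in $G_n$ exactly when $f(a)>g(b)$.

We compute expectations using (1). Lemma 3.3 gives $\mathbb E_\nu[U]=U(\rho')$. For a specification move, erasability gives $\mathbb E_\mu[L_n(e,-)]=L_n(\rho)$. For a program move, the definition of $\mathsf{exec}_{n+1}$ gives $\mathbb E_\mu[L_n]=L_{n+1}(\rho)$. Writing $\bar{\mathcal E}$ for the expectation of $\mathcal E$ in the side condition of the move, we get

$$\mathbb E_\mu[f]-\mathbb E_\nu[g]\ =\ L_{n+i}(\rho)-U(\rho')-\bar{\mathcal E}\ >\ \varepsilon-\bar{\mathcal E}\ \ge\ \delta. \tag{6}$$

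Suppose that $f(a)\le g(b)$ for all $(a,b)\in R$. Then $\max(f,0)$ and $\min(g,1)$ form a test pair for $R$, so

$$\mathbb E_\mu[f]\le\mathbb E_\mu[\max(f,0)]\le\mathbb E_\nu[\min(g,1)]+\delta\le\mathbb E_\nu[g]+\delta .$$

This contradicts (6). ∎

We now follow the gap through the model. Call an Iris predicate $\Psi$ *$n$-refuted* if $\Psi(p)\vdash F_n$ for every $p\in G_n$. Eliminating $\exists T$ on the left of an entailment puts $T$ and the fact $p\to_iT$ into the meta-level context, where Lemma 5.1 applies.

**Lemma 5.2.** If $\Psi$ is $n$-refuted, then so is $\mathsf{scpl}(-,\Psi)$.

*Proof.* Apply fixed-point induction with $Z(p)=(p\in G_n\Rightarrow F_n)$. For $p\in G_n$ we must derive $F_n$ from each of the two disjuncts. For $\Psi(p)$ this is the assumption. For a move $p\to_0T$, Lemma 5.1 supplies $q_0\in T\cap G_n$, and

$$\big(\forall q\in T.\ {\Rrightarrow}Z(q)\big)\ \vdash\ {\Rrightarrow}Z(q_0)\ \vdash\ {\Rrightarrow}F_n\ \vdash\ F_n .\qquad∎$$

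**Lemma 5.3.** For every $n$, the predicate $W$ is $n$-refuted.

*Proof.* We use induction on $n$. By (5) and (2),

$$W(p)\ \vdash\ {\Rrightarrow}_{\emptyset,\top}\,{\Rrightarrow}_{\top,\emptyset}\,\mathsf{scpl}(p,B)\ \vdash\ {\Rrightarrow}\,\mathsf{scpl}(p,B).$$

By Lemma 5.2 and ${\Rrightarrow}F_n\vdash F_n$, it suffices to show that $B$ is $n$-refuted. Let $p=(\rho,\rho',\varepsilon)\in G_n$.

*Case 1: $e_p$ is a value $v$.* By (4), $S(p)*\Phi(v)$ entails that the expression of $\rho'$ is a value $v'$ with $\varphi(v,v')$. Then $L_n(\rho)=X(v)\le Y(v')=U(\rho')$, contrary to $p\in G_n$. Hence

$$B(p)\ \vdash\ {\Rrightarrow}_{\emptyset,\top}\,\mathsf{False}\ \vdash\ {\Rrightarrow}_{\emptyset,\top}\,{\Rrightarrow}_{\top,\emptyset}F_n\ \vdash\ F_n .$$

*Case 2: $e_p$ is not a value.* Then $L_0(\rho)=0$, so $p\in G_n$ forces $n=m+1$ for some $m$. By the induction hypothesis and Lemma 5.2, $\mathsf{scpl}(-,W)$ is $m$-refuted. The assertion $B(p)$ provides a move $p\to_1T$. Lemma 5.1 supplies $q_0\in T\cap G_m$, and

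$$\big(\forall q\in T.\ {\Rrightarrow}\triangleright\mathsf{scpl}(q,W)\big)\ \vdash\ {\Rrightarrow}\triangleright\mathsf{scpl}(q_0,W)\ \vdash\ {\Rrightarrow}\triangleright F_m\ =\ F_n .\qquad∎$$

*Proof of Theorem 4.1.* Suppose the conclusion fails for states $\sigma,\sigma'$ and a test pair $X,Y$. Put $p=((e,\sigma),(e',\sigma'),\varepsilon)$. By monotone convergence, $L_n(e,\sigma)$ tends to $\mathbb E_{\mathsf{exec}(e,\sigma)}[X]$. So $p\in G_n$ for some $n$, and in particular $\varepsilon<1$.

For any ghost names, the hypothesis of the theorem, (2), and Lemma 5.3 give in turn

$$S(p)*\mathsf{spec}(e')*\mathsf{err}(\varepsilon)\ \vdash\ S(p)*\mathsf{wp}\ e\ \{\Phi\}\ \vdash\ {\Rrightarrow}_{\top,\emptyset}W(p)\ \vdash\ {\Rrightarrow}_{\top,\emptyset}F_n .$$

Allocating the left-hand side by (3) and merging the updates by (2) yields $\vdash{\Rrightarrow}_{\top,\emptyset}F_n$. This contradicts Fact 3.4. ∎

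### 5.3 Comparison with the Original Proof

Both proofs use the invariance of execution in Lemma 3.3, ghost allocation and agreement, the consistency of Iris, and one induction for each of the two fixed points of the model. The other ingredients change as follows.

| Proof of [1] | This proof |
|---|---|
| Two composition theorems for couplings (Lemmas 3.9 and 3.10 there) | One application of Definition 3.1, in Lemma 5.1 |
| Couplings constructed across $\mathsf{scpl}$ and $\mathsf{pcpl}$ (Lemmas 7.1 and 7.2 there), which requires collecting all branches under the modalities as in $(*)$ | Instantiating a universal quantifier at one position |
| Continuity of couplings along $\mathsf{exec}_n$ | Choosing $n$ in a strict inequality |
| Base couplings for values, for zero steps, and for error $1$ | These positions have no gap |

For pure $\psi$, a classical case distinction would already justify $(*)$. That observation alone would leave all the coupling lemmas in place. Fixing the test pair before the induction is what removes them as well.

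### 5.4 Two Variants of the Model

The following remarks are not needed for Theorem 4.1.

**Free Error Credits.** Li et al. [8] allow a proof to acquire an unspecified positive amount of error credit at no cost. In our notation this adds the move

$$(\rho,\rho',\varepsilon)\to_0\{(\rho,\rho',\varepsilon')\mid\varepsilon<\varepsilon'\le1\}.$$

Lemma 5.1 holds for this move because the inequality defining $G_n$ is strict. The rest of the proof uses moves only through that lemma, so the extended model is adequate.

**Later Credits.** The update modality of Spies et al. [9] satisfies (2) and comes with additive resources $£\,k$ such that $£\,1*\triangleright P\vdash{\Rrightarrow}P$. Its soundness theorem says that $£\,k\vdash{\Rrightarrow}_{\top,\emptyset}\mathsf{False}$ cannot hold for all ghost names. With this modality, the usual laws that commute updates with plain propositions are unavailable; see [10].

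To grant one later credit per program step, replace $\triangleright(-)$ by $£\,1\mathrel{-\!\!*}\triangleright(-)$ in the definitions of $B$ and $F_n$. Since §5.2 uses only the monotonicity of $\triangleright$, a gap still gives $\vdash{\Rrightarrow}_{\top,\emptyset}F_n$. Induction on $n$ gives $£\,(2n)*F_n\vdash{\Rrightarrow}\mathsf{False}$, by spending one credit on each wand and one on each later. This contradicts soundness, so this variant is adequate too.

## 6 Related Work

**Adequacy for Coupling Logics.** The theorem, the model, and the notion of erasability are due to Haselwarter et al. [1], and theirs is the closest proof. It follows the pattern of Clutch [3], composing couplings inside an induction on execution length. Foxtrot [6] carries that pattern over to concurrency, where it also uses a choice principle inside Iris to assemble schedulers. We know of no earlier proof of Approxis adequacy that follows a single violating branch.

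**Generic Probabilistic Separation Logics.** Lohse et al. [7] derive credit and coupling reasoning from probabilistic resource algebras, and obtain an approximate relational adequacy theorem for their coupling instance. Their generic adequacy argument fuses resource decompositions over all execution paths. Their framework covers neither step-indexed resources nor presampling tapes, so that result does not include Theorem 4.1.

**Approximate Couplings.** The definition by test functions comes from Sato [5], in the form used in [1]. Truncating a shifted test function to $[0,1]$, as we do in Lemma 5.1, is the standard device behind composition theorems for such couplings. That lemma is their numerical core, read contrapositively for one test pair.

**Following One Branch.** Repeatedly choosing an outcome that preserves an inequality between expectations is the method of conditional expectations, which goes back to Erdős and Selfridge [11]. Our moves and gaps also resemble the spoiler's play in quantitative bisimulation games [12]. Unfolding a weakest precondition along one trace and then appealing to the soundness of the base logic is how adequacy is proved for ordinary Iris [2]. Our contribution is the observation that the first technique makes the last one sufficient for Approxis.

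## 7 Conclusion

Adequacy of Approxis follows from one property of its coupling steps: a violated expectation bound remains violated at some successor. The separation-logic part of the proof can therefore follow one branch, and it needs only elementary laws of the modalities. The same property is the only thing to check when a new kind of move is added to the model. It would be interesting to mechanize this proof, and to see whether it removes the need to assemble schedulers in the concurrent setting of [6].

## References

[1] P. G. Haselwarter, K. H. Li, A. Aguirre, S. O. Gregersen, J. Tassarotti, and L. Birkedal. Approximate Relational Reasoning for Higher-Order Probabilistic Programs. *Proc. ACM Program. Lang.* 9 (POPL), Article 41, 2025. arXiv:2407.14107.

[2] R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, and D. Dreyer. Iris from the Ground Up: A Modular Foundation for Higher-Order Concurrent Separation Logic. *J. Funct. Program.* 28, e20, 2018.

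[3] S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Asynchronous Probabilistic Couplings in Higher-Order Separation Logic. *Proc. ACM Program. Lang.* 8 (POPL), 2024. arXiv:2301.10061.

[4] A. Aguirre, P. G. Haselwarter, M. de Medeiros, K. H. Li, S. O. Gregersen, J. Tassarotti, and L. Birkedal. Error Credits: Resourceful Reasoning about Error Bounds for Higher-Order Probabilistic Programs. *Proc. ACM Program. Lang.* 8 (ICFP), 2024. arXiv:2404.14223.

[5] T. Sato. Approximate Relational Hoare Logic for Continuous Random Samplings. *MFPS*, 2016. arXiv:1603.01445.

[6] K. H. Li, A. Aguirre, J. Tassarotti, and L. Birkedal. Contextual Refinement of Higher-Order Concurrent Probabilistic Programs. *Proc. ACM Program. Lang.* 10 (PLDI), Article 187, 2026. Extended version: arXiv:2511.10135.

[7] J. Lohse, P. Liu, D. Dreyer, D. Garg, and E. D'Osualdo. Probabilistic Resource Algebras. Preprint, arXiv:2612.44765.

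[8] K. H. Li, A. Aguirre, S. O. Gregersen, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Modular Reasoning about Error Bounds for Concurrent Probabilistic Programs. *Proc. ACM Program. Lang.* 9 (ICFP), 2025.

[9] S. Spies, L. Gäher, J. Tassarotti, R. Jung, R. Krebbers, L. Birkedal, and D. Dreyer. Later Credits: Resourceful Reasoning for the Later Modality. *Proc. ACM Program. Lang.* 6 (ICFP), 2022.

[10] F. M. Crawford. Adequacy with Later Credits in the Iris Logic. Project report, Aarhus University, 2026.

[11] P. Erdős and J. L. Selfridge. On a Combinatorial Game. *J. Combin. Theory Ser. A* 14, 298–301, 1973.

[12] B. König and C. Mika-Michalski. (Metric) Bisimulation Games and Real-Valued Modal Logics for Coalgebras. *CONCUR*, 2018.
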